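\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathsf{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of well-posedness for kinetic-type MFGs]{A short proof of well-posedness for kinetic-type Mean Field Games with non-separable local Hamiltonians}
\author{Claude}
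\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorem of Ambrose, Griffin-Pickering and M\'esz\'aros for kinetic-type Mean Field Games in which the Hamiltonian is non-separable and, like the final cost, depends locally on the density. In coordinates that move with the free transport, the linear part of the system is a family of scalar ordinary differential equations indexed by the frequency. All the nonlinear terms are controlled by one difference estimate, which follows from the chain rule and Young's inequality for convolutions. The contraction principle then gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFGs), introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe equilibria among a continuum of small agents. When the agents steer their acceleration, the state $z=(x,v)$ consists of a position and a velocity, and the value function $u$ and density $m$ solve the \emph{kinetic-type} system
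\begin{equation}\label{eq:MFG}
\left\{
\begin{array}{l}
-\partial_t u-v\cdot D_xu-\frac12\Delta_vu-\e H(t,z,m,D_vu)=0,\\[4pt]
\partial_t m+v\cdot D_xm-\frac12\Delta_vm+\e\div_v\big(mD_pH(t,z,m,D_vu)\big)=0,\\[4pt]
u(T,z)=\delta g(z,m(T,z)),\qquad m(0,z)=m^0(z).
\end{array}
\right.
\end{equation}
Here $t\in(0,T)$ and $z\in\Omega:=\M\times\R^d$, with $\M=\TT^d$ or $\M=\R^d$. The Hamiltonian $H$ and the final cost $g$ are evaluated at pointwise values of $m$, so neither is smoothing. No separability, convexity or monotonicity is assumed. Instead, the parameters $\e,\delta>0$ will be small.

\medskip

\noindent{\bf Literature review.}
For non-degenerate diffusions, MFGs with general non-separable local Hamiltonians were solved under smallness conditions by Ambrose, in spaces modelled on the Wiener algebra \cite{A1} and in Sobolev spaces \cite{A2}, and by Cirant--Gianni--Mannucci \cite{CGM}. Weak solutions of kinetic-type MFGs with separable local couplings were constructed in \cite{GM} for first order systems and in \cite{Cam,Mim} for second order ones.

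Well-posedness of \eqref{eq:MFG} is due to Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM}, and theirs is the only proof we know of. Its linear part uses vector fields that commute with the transport, an energy identity justified by a three-parameter approximation, and Kolmogorov's fundamental solution. Its nonlinear part is a chain of composition lemmas resting on an estimate from \cite{A2} and on the Kato--Ponce inequality. Numbered statements of \cite{AGM} are cited below as they appear in the arXiv version of March 2024.

\medskip

\noindent{\bf Our contributions in this paper.}
We prove the theorem of \cite{AGM} without these tools. The space $X^s$ below consists of the functions $w\in C([0,T];H^s)$ with $D_vw\in L^2(0,T;H^s)$. Its norm, and the norm $\|\cdot\|_s$ of $H^s=H^s(\Omega)$, are fixed in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $s>d+1$ be an integer, let $T_\ast>0$ be arbitrary, and let $H$ and $g$ satisfy Assumptions~\ref{hyp:H} and~\ref{hyp:g}. Let $m^0\in H^s$ and $R>\sqrt2\,\|m^0\|_s$. Then there are $\e_\ast,\delta_\ast>0$, given explicitly by \eqref{eq:thresholds}, such that for all $\e\in(0,\e_\ast)$, $\delta\in(0,\delta_\ast)$ and $T\in(0,T_\ast]$ the system \eqref{eq:MFG} has exactly one distributional solution $(m,u)\in X^s\times X^s$ with $\|(m,u)\|_{X^s}\le R$. If $s>d+2$, this solution is classical.
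\end{thm}

This is \cite[Theorem 1.1]{AGM} in its precise form \cite[Theorem 4.3]{AGM}. As in that statement, uniqueness holds in a ball, whose radius may be prescribed as large as one wishes. The version for general, possibly nonlocal, couplings \cite[Theorem 4.2]{AGM} is Theorem~\ref{thm:general} below. Its numerical constants differ from those of \cite{AGM}, and Remark~\ref{rmk:constants} shows that a change is necessary.

Two observations shorten the proof.
\begin{enumerate}
\item After the substitution $x\mapsto x+tv$, both equations have coefficients independent of $z$ in their linear parts. The energy estimate can then be made for one frequency at a time, where it concerns a scalar ODE and needs no approximation. This single computation gives existence, continuity in time and the $H^s$ bound, forward and backward in time.
\item It is enough to estimate \emph{differences} of the nonlinear terms. Every term produced by the chain rule then contains the difference as a factor, so the derivatives of $H$ and $g$ only need to be bounded. The remaining product is estimated by putting all derivatives on the factor of highest frequency.
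\end{enumerate}

The individual ingredients are not new. The spaces $X^s$ and $Y$ and the fixed point map come from \cite{AGM}, where the free flow is also used to transfer composition estimates between norms. Solving the Kolmogorov equation by a Galilean change of variables and the Fourier transform is classical; see \cite{Hor}, and Auscher--Imbert--Niebel \cite{AIN} for a systematic modern treatment. Taking the supremum in time before summing over frequencies appears, for MFGs, in \cite{A1}. Lemma~\ref{lem:comp} is a tame estimate of Moser's type \cite{Mos}, and \eqref{eq:product} is the familiar Fourier argument for the algebra property of $H^s$. None of these works is needed to follow the proof.

\medskip

Section~\ref{sec:prelim} contains the assumptions, the change of variables and the nonlinear estimate. Section~\ref{sec:linear} solves the linear equation, and Section~\ref{sec:fixed} proves the theorems.

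\section{Standing assumptions and preliminaries}\label{sec:prelim}

Throughout, $s\ge d+2$ is an integer, $0<T\le T_\ast$, and $B_r$ is the closed Euclidean ball of radius $r$ about the origin. The letter $C$ denotes constants depending only on $d$ and $s$. We assume that there are positive non-decreasing functions $\Phi_H,\Phi_g$ with the following properties.

\begin{hyp}\label{hyp:H}
The function $H:[0,T_\ast]\times\Omega\times\R\times\R^d\to\R$ is continuous, is $C^{s+2}$ in $(z,m,p)$, and for all $t$ and $r>0$
\[
\|H(t,\cdot)\|_{C^{s+2}(\Omega\times B_r)}+\|H(t,\cdot,0,0)\|_{H^s}\le\Phi_H(r).
\]
\end{hyp}

\begin{hyp}\label{hyp:g}
The function $g:\Omega\times\R\to\R$ is $C^{s+1}$, and for all $r>0$
\[
\|g\|_{C^{s+1}(\Omega\times B_r)}+\|g(\cdot,0)\|_{H^s}\le\Phi_g(r).
\]
\end{hyp}

\begin{rmk}
These conditions follow from Assumptions 1 and 2 of \cite{AGM}, whose $L^2$ hypotheses we need only at $(m,p)=0$. Data given only for $m\ge0$ can be extended by the usual reflection: for $m<0$ put $H|_m=\sum_{j=1}^{s+3}b_jH|_{-jm}$, where $\sum_jb_j(-j)^l=1$ for $0\le l\le s+2$, and likewise for $g$. By Remark~\ref{rmk:prob}, the solution never sees the extension when $m^0\ge0$.
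\end{rmk}

\subsection{Function spaces}
Let $\hat f(\xi)=\int_\Omega f(z)e^{-i\xi\cdot z}\dd z$, where $\xi=(k,\eta)$ is dual to $(x,v)$. If $\M=\TT^d$, then $k$ ranges over a lattice and integrals in $k$ are sums. We normalise $\dd\xi$ so that Plancherel's identity has constant $1$; then the inversion formula and $\widehat{f_1f_2}=\hat f_1*\hat f_2$ also hold without constants. With $\jb\xi=(1+|\xi|^2)^{1/2}$, we use on $H^\sigma$ the norm
\[
\|f\|_\sigma:=\|\jb\xi^\sigma\hat f\|_{L^2},
\]
for both scalar and vector valued $f$. The norm $\|\cdot\|_s$ is equivalent to $\sum_{|\alpha|\le s}\|\partial^\alpha\cdot\|_{L^2}$. Since $s-1>d$, the number $c_0:=\|\jb\xi^{1-s}\|_{L^2}$ is finite, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:sobolev}
\|f\|_{L^\infty}\le\|\hat f\|_{L^1}\le c_0\|f\|_{s-1}.
\end{equation}
We abbreviate $L^2(0,T;H^s)$ to $L^2_tH^s$, and similarly for other spaces. The pair $(m,D_vu)$ will be measured in $Y:=L^2_tH^s\cap L^\infty_tH^{s-1}$, with
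\[
\|h\|_Y^2:=\int_0^T\|h(t)\|_s^2\dd t+\esssup_{t\in[0,T]}\|h(t)\|_{s-1}^2 .
\]

\subsection{Removing the transport operator}
Let $\phi_t(x,v)=(x+tv,v)$ and $w^\sharp(t,z)=w(t,\phi_t(z))$. Then
\[
(\partial_tw+v\cdot D_xw)^\sharp=\partial_tw^\sharp,\qquad (D_vw)^\sharp=\D w^\sharp,\qquad\text{where }\ \D:=D_v-tD_x .
\]
The operator $\D$ is the Fourier multiplier with symbol $ia$, where
\begin{equation}\label{eq:symbol}
a(t,\xi):=\eta-tk,\qquad |a(t,\xi)|^2\le(1+t^2)|\xi|^2 .
\end{equation}
The map $\phi_t$ is a measure-preserving diffeomorphism of $\Omega$ with inverse $\phi_{-t}$, and $\widehat{f\circ\phi_t}(k,\eta)=\hat f(k,\eta-tk)$. Hence $\|f\circ\phi_t\|_s\le(1+|t|)^s\|f\|_s$. By density of test functions, $t\mapsto f\circ\phi_t$ is continuous in $H^s$ for every $f\in H^s$. It follows that $w\mapsto w^\sharp$ is an isomorphism from $X^s$ onto the Banach space
\[
X:=\{w\in C_tH^s:\ \D w\in L^2_tH^s\},\qquad
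\|w\|_X^2:=\sup_{t\in[0,T]}\|w(t)\|_s^2+\int_0^T\|\D w(t)\|_s^2\dd t .
\]
We set $\|w\|_{X^s}:=\|w^\sharp\|_X$, which is the norm used in \cite{AGM} up to the choice of an equivalent norm on $H^s$. For pairs, $\|(m,u)\|_X^2:=\|m\|_X^2+\|u\|_X^2$. By \eqref{eq:symbol},
\begin{equation}\label{eq:XY}
\|(m,\D u)\|_Y^2\le(1+T)\|m\|_X^2+(1+T^2)\|u\|_X^2\le(1+T)^2\|(m,u)\|_X^2 .
\end{equation}

From now on we work with $m^\sharp,u^\sharp$ and drop the superscript. The system \eqref{eq:MFG} becomes
\begin{equation}\label{eq:sheared}
\left\{
\begin{array}{ll}
-\partial_tu-\frac12\D\cdot\D u=\e\,\mc H[m,\D u],&\quad u(T)=\delta\,\mc G[m(T)],\\[4pt]
\phantom{-}\partial_tm-\frac12\D\cdot\D m=-\e\,\D\cdot\mc J[m,\D u],&\quad m(0)=m^0,
\end{array}
\right.
\end{equation}
where, for $h=(m,p)$ and with $J:=mD_pH$,
\begin{equation}\label{eq:ops}
(\mc H,\mc J)[h](t,z):=(H,J)\big(t,\phi_t(z),h(t,z)\big),\qquad
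\mc G[\mu](z):=g\big(\phi_T(z),\mu(z)\big).
\end{equation}

\subsection{Sobolev estimates for composite functions}
We say that a map between normed spaces is \emph{controlled by} a function $F$ if, for every $r>0$, both its norm and its Lipschitz constant on the closed ball of radius $r$ about $0$ are at most $F(r)$.

\begin{prop}\label{prop:ops}
Under Assumptions~\ref{hyp:H} and~\ref{hyp:g}, the maps $(\mc H,\mc J):Y\to L^2_tH^s$ and $\mc G:H^s\to H^s$ in \eqref{eq:ops} are controlled, respectively, by
\[
F_T(r)=C(1+T)^{s+1}(1+r)^{s+3}\Phi_H(c_0r),\qquad
G_T(r)=C(1+T)^{s+1}(1+r)^{s+3}\Phi_g(c_0r).
\]
\end{prop}

This follows from the next lemma. What matters there is that the right-hand side is linear in the top order norms, since $\|\D u\|_s$ is only square integrable in time.

\begin{lemma}\label{lem:comp}
Let $n\le d+1$ and $r>0$, and let $\Theta:\Omega\times\R^n\to\R$ be $C^{s+1}$ with $M:=\|\Theta\|_{C^{s+1}(\Omega\times B_{c_0r})}<\infty$. If $h_0,h_1\in H^s(\Omega;\R^n)$ satisfy $\|h_0\|_{s-1},\|h_1\|_{s-1}\le r$, then, with $w=h_1-h_0$,
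\[
\|\Theta(\cdot,h_1)-\Theta(\cdot,h_0)\|_s\le CM(1+r)^s\Big(\|w\|_s+\big(\|h_0\|_s+\|h_1\|_s\big)\|w\|_{s-1}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $h_0,h_1$ lie in every $H^\sigma$. Indeed, mollification increases none of the norms on the right, the function on the left converges in $L^2$ by the mean value theorem, and $\|\cdot\|_s$ is lower semicontinuous under $L^2$ convergence.

For such smooth functions $f_0,\dots,f_q$ and multi-indices with $|\beta_0|+\dots+|\beta_q|\le s$, we have
\begin{equation}\label{eq:product}
\|\partial^{\beta_0}f_0\cdots\partial^{\beta_q}f_q\|_{L^2}\le c_0^{\,q}\sum_{j=0}^q\|f_j\|_s\prod_{l\ne j}\|f_l\|_{s-1}.
\end{equation}
To see this, note that $|\xi_0^{\beta_0}\cdots\xi_q^{\beta_q}|\le\max_j\jb{\xi_j}^s\le\sum_j\jb{\xi_j}^s$ for any frequencies $\xi_0,\dots,\xi_q$. So the Fourier transform of the product is bounded in modulus by the sum over $j$ of the convolutions of $\jb\cdot^s|\hat f_j|$ with all the $|\hat f_l|$, $l\ne j$. Young's inequality $\|\varphi*\psi\|_{L^2}\le\|\varphi\|_{L^2}\|\psi\|_{L^1}$ and \eqref{eq:sobolev} give \eqref{eq:product}.

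Now put $h_\theta=h_0+\theta w$, which takes values in $B_{c_0r}$ for $\theta\in[0,1]$ by \eqref{eq:sobolev}, and write
\[
\Theta(z,h_1)-\Theta(z,h_0)=\int_0^1D_h\Theta(z,h_\theta)\cdot w\dd\theta .
\]
By the chain and product rules, a $z$-derivative of the integrand of order at most $s$ is a sum of at most $C$ terms of the form (suppressing components)
\[
(\partial^\gamma\Theta)(z,h_\theta)\;\partial^{\beta_0}w\;\partial^{\beta_1}h_\theta\cdots\partial^{\beta_q}h_\theta,
\qquad |\gamma|\le s+1,\quad 0\le q\le s,\quad \sum_j|\beta_j|\le s .
\]
The first factor is bounded by $M$. By \eqref{eq:product}, the $L^2$ norm of the rest is at most
\[
C(1+r)^s\big(\|w\|_s+\|h_\theta\|_s\|w\|_{s-1}\big).
\]
Since $\|h_\theta\|_s\le\|h_0\|_s+\|h_1\|_s$, integrating in $\theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ops}]
For fixed $t$, apply the lemma to the components of $(z,h)\mapsto(H,J)(t,\phi_t(z),h)$, for which $M\le C(1+T)^{s+1}(1+r)\Phi_H(c_0r)$. If $\|h_0\|_Y,\|h_1\|_Y\le r$, taking the $L^2$ norm in $t$ gives
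\[
\|(\mc H,\mc J)[h_1]-(\mc H,\mc J)[h_0]\|_{L^2_tH^s}\le CM(1+r)^s(1+2r)\,\|h_1-h_0\|_Y .
\]
This is the Lipschitz bound. The bound on the norm follows by taking $h_0=0$, because $\mc J[0]=0$ and $\|\mc H[0]\|_{L^2_tH^s}\le C\sqrt T(1+T)^s\Phi_H(c_0r)$. For $\mc G$, argue in the same way with $\Theta(z,\mu)=g(\phi_T(z),\mu)$, without the integration in time.
\end{proof}

\section{Linear estimates}\label{sec:linear}

\begin{prop}\label{prop:linear}
Let $w_0\in H^s$, $f\in L^2_tH^s$ and $h\in(L^2_tH^s)^d$. The problem
\begin{equation}\label{eq:linear}
\partial_tw-\tfrac12\D\cdot\D w=f+\D\cdot h,\qquad w(0)=w_0,
\end{equation}
has exactly one distributional solution $w\in X$, and
\begin{equation}\label{eq:linest}
\|w\|_X\le\sqrt2\,\|w_0\|_s+4\Big(T\|f\|_{L^2_tH^s}^2+\|h\|_{L^2_tH^s}^2\Big)^{1/2}.
\end{equation}
The same holds for the backward problem, with $-\partial_t$ in place of $\partial_t$ and with $w(T)=w_0$.
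\end{prop}

\begin{proof}
For almost every $\xi$, the functions $\hat f(\cdot,\xi)$ and $\hat h(\cdot,\xi)$ lie in $L^2(0,T)$. Let $y=y(\cdot,\xi)$ be the absolutely continuous solution of the scalar linear ODE
\begin{equation}\label{eq:ode}
y'+\tfrac12|a|^2y=\hat f+ia\cdot\hat h,\qquad y(0)=\hat w_0(\xi).
\end{equation}
The variation of constants formula shows that $y$ is jointly measurable and that $y(t,-\xi)=\overline{y(t,\xi)}$. Define the finite quantities $P,Q,E,S\ge0$, depending on $\xi$, by
\[
P=\sup_{[0,T]}|y|,\qquad Q^2=\int_0^T|ay|^2\dd t,\qquad E^2=P^2+Q^2,\qquad
S^2=\int_0^T\big(T|\hat f|^2+|\hat h|^2\big)\dd t .
\]
Multiply \eqref{eq:ode} by $2\bar y$, take real parts and integrate. By the Cauchy--Schwarz inequality, for every $t$,
\[
|y(t)|^2+\int_0^t|ay|^2\le|\hat w_0|^2+2P\int_0^T|\hat f|+2Q\Big(\int_0^T|\hat h|^2\Big)^{1/2}\le|\hat w_0|^2+2ES .
\]
Thus each of $P^2$ and $Q^2$ is at most $|\hat w_0|^2+2ES$. So $E^2\le2|\hat w_0|^2+4ES$, and therefore
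\begin{equation}\label{eq:mode}
E\le\sqrt2\,|\hat w_0|+4S .
\end{equation}
Define the real function $w$ by $\hat w=y$. Since $\jb\xi^sP\in L^2(\dd\xi)$ by \eqref{eq:mode}, dominated convergence shows that $w\in C_tH^s$. Moreover $\|w\|_X\le\|\jb\xi^sE\|_{L^2}$, so \eqref{eq:mode} gives \eqref{eq:linest}. As $s\ge2$, every term of \eqref{eq:ode} lies in $L^2(\dd t\dd\xi)$, and inverting the Fourier transform in the time-integrated form of \eqref{eq:ode} gives \eqref{eq:linear}.

If $w$ is the difference of two solutions, then $\partial_tw=\frac12\D\cdot\D w\in C_tL^2$. Hence $\frac{\dd}{\dd t}\|w\|_0^2=-\|\D w\|_0^2\le0$, and $w=0$.

For the backward problem, replace $t$ by $T-t$. This only changes the symbol to $a(T-t,\xi)$, and the argument applies word for word.
\end{proof}

\section{Local well-posedness}\label{sec:fixed}

We first treat \eqref{eq:sheared} for general operators, which need not be local or related to one another. The hypothesis on them is Assumption 4 of \cite{AGM}, written in the new coordinates.

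\begin{thm}\label{thm:general}
Let $(\mc H,\mc J):Y\to L^2_tH^s$ and $\mc G:H^s\to H^s$ be any maps controlled by functions $F$ and $G$, respectively. Let $m^0\in H^s$, and suppose that $\e,\delta,T,R>0$ satisfy
\begin{equation}\label{eq:small}
\lambda:=\sqrt2\,\delta\,G(R)+4\e(1+T)^{3/2}F\big((1+T)R\big)<1,\qquad \sqrt2\,\|m^0\|_s+\lambda\le R .
\end{equation}
Then \eqref{eq:sheared} has exactly one distributional solution $(m,u)\in X\times X$ with $\|(m,u)\|_X\le R$. It satisfies $\|(m,u)\|_X\le\sqrt2\,\|m^0\|_s+\lambda$.
\end{thm}

\begin{proof}
Given $(\tilde m,\tilde u)\in X\times X$, evaluate $\mc H,\mc J,\mc G$ in \eqref{eq:sheared} at $(\tilde m,\tilde u)$, and let $\mc M(\tilde m,\tilde u)=(m,u)$ solve the two resulting linear problems. By Proposition~\ref{prop:linear}, $\mc M$ is well defined, its fixed points are exactly the solutions of \eqref{eq:sheared} in $X\times X$, and
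\[
\|m\|_X\le\sqrt2\,\|m^0\|_s+4\e\|\mc J\|_{L^2_tH^s},\qquad
\|u\|_X\le\sqrt2\,\delta\|\mc G\|_s+4\e\sqrt T\,\|\mc H\|_{L^2_tH^s}.
\]
Adding these,
\begin{equation}\label{eq:M}
\|\mc M(\tilde m,\tilde u)\|_X\le\sqrt2\,\|m^0\|_s+\sqrt2\,\delta\,\|\mc G[\tilde m(T)]\|_s+4\e\sqrt{1+T}\,\|(\mc H,\mc J)[\tilde m,\D\tilde u]\|_{L^2_tH^s}.
\end{equation}
Let $\mc B$ be the closed ball of radius $R$ about $0$ in $X\times X$. On $\mc B$ we have $\|\tilde m(T)\|_s\le R$ and, by \eqref{eq:XY}, $\|(\tilde m,\D\tilde u)\|_Y\le(1+T)R$. So the right-hand side of \eqref{eq:M} is at most $\sqrt2\,\|m^0\|_s+\lambda$, and $\mc M$ maps $\mc B$ into itself.

By linearity, \eqref{eq:M} also holds for the difference of two values of $\mc M$, with $m^0$ replaced by $0$ and $\mc H,\mc J,\mc G$ replaced by their differences. The Lipschitz bounds and \eqref{eq:XY} then show that $\mc M$ is $\lambda$-Lipschitz on $\mc B$. Banach's fixed point theorem completes the proof.
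\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ops}, for every $T\le T_\ast$ the operators \eqref{eq:ops} are controlled by $F_{T_\ast}$ and $G_{T_\ast}$. Put $\kappa=\min\{1,R-\sqrt2\,\|m^0\|_s\}$ and
\begin{equation}\label{eq:thresholds}
\delta_\ast=\frac{\kappa}{4\,G_{T_\ast}(R)},\qquad
\e_\ast=\frac{\kappa}{8(1+T_\ast)^{3/2}F_{T_\ast}\big((1+T_\ast)R\big)} .
\end{equation}
If $\e<\e_\ast$, $\delta<\delta_\ast$ and $T\le T_\ast$, then $\lambda<\kappa$, so \eqref{eq:small} holds. Theorem~\ref{thm:general} gives existence and uniqueness for \eqref{eq:sheared}, and hence for \eqref{eq:MFG}.

Now let $s>d+2$, and return to the original coordinates. Since $s-2>d$, the argument for \eqref{eq:sobolev} shows that $u$, $m$ and their $z$-derivatives up to order two are continuous on $[0,T]\times\Omega$. The derivatives of $H$ in $(z,m,p)$ up to order two are jointly continuous in all variables, by the continuity of $H$, the uniform $C^3$ bound and the Arzel\`a--Ascoli theorem. Thus \eqref{eq:MFG} expresses $\partial_tu$ and $\partial_tm$ as continuous functions, and the solution is classical.
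\end{proof}

We close with two remarks that are not used in the proofs above.

\begin{rmk}\label{rmk:prob}
If $m^0$ is a probability density, then so is $m(t)$ for the solution in Theorem~\ref{thm:main}. In the new coordinates, $\partial_tm=\frac12\D\cdot\D m-\D\cdot(mb)\in L^2_tL^2$, where the drift $b=\e D_pH$ is bounded by \eqref{eq:sobolev} and \eqref{eq:XY}. Testing with $m_-=\min\{m,0\}$ gives $\frac{\dd}{\dd t}\|m_-\|_0^2\le\|b\|_{L^\infty}^2\|m_-\|_0^2$, so $m\ge0$. Next test with $\zeta=e^{-\jb z/n}$, or with $e^{-\jb v/n}$ if $\M=\TT^d$. This gives $|\frac{\dd}{\dd t}\int m\zeta|\le\frac{C'}n\int m\zeta$ with $C'$ independent of $n\ge1$. Gr\"onwall's lemma and monotone convergence as $n\to\infty$ show that the mass is conserved.
\end{rmk}

\begin{rmk}\label{rmk:constants}
Condition \eqref{eq:small} plays the role of the hypothesis of \cite[Theorem 4.2]{AGM}, with different constants. It has a higher power of $1+T$, which comes from the growth of the symbol in \eqref{eq:symbol}. Also, the constants in \cite[Lemma 3.1]{AGM} are slightly too small, and those of that theorem cannot be kept, as the following example shows.

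Take $T=\e=1$ and $\mc H=\mc G=0$. Let $\mc J$ be the constant map with value $\theta\D w$, where $\theta>0$ and $w$ solves \eqref{eq:linear} with $w_0=m^0$ and $f=h=0$. The only solution of \eqref{eq:sheared} is
\[
u=0,\qquad \hat m=(1+\theta\tau)e^{-\tau/2}\,\widehat{m^0},\qquad\text{where }\ \tau(t,\xi)=\int_0^t|a|^2 .
\]
We have $\|\mc J\|_{L^2_tH^s}\le\theta\|m^0\|_s$. Since $\int_0^\infty(1+\theta\tau)^2e^{-\tau}\dd\tau>1+2\theta$, we also have $\|m\|_X^2\ge(2+2\theta)\|m^0\|_s^2$ if $\widehat{m^0}$ is supported where $\tau(1,\xi)$ is large enough. Both bounds hold equally for the $H^s$ norm used in \cite{AGM}. Choose $\|m^0\|_s=4$ and $\theta=1/20$. In the notation of \cite{AGM}, take $\mc K=0$, and let $\mc F(T,r)$ equal $1/25$ for $r\le66.8$ and $1$ otherwise. The hypotheses of \cite[Theorem 4.2]{AGM} then hold with $L_\ast=2/5$ and $K_\ast=33$. However, $\|m\|_X^2\ge33.6$, whereas the proof there asserts $\|(m,u)\|_X^2<L_\ast+K_\ast=33.4$. The discrepancy affects only the size of the thresholds and of the ball.
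\end{rmk}

\begin{thebibliography}{99}

\bibitem{A1}
D.~M. Ambrose.
\newblock Strong solutions for time-dependent mean field games with non-separable Hamiltonians.
\newblock {\em J. Math. Pures Appl.}, 113:141--154, 2018.

\bibitem{A2}
D.~M. Ambrose.
\newblock Existence theory for non-separable mean field games in Sobolev spaces.
\newblock {\em Indiana Univ. Math. J.}, 71:611--647, 2022.

\bibitem{AGM}
D.~M. Ambrose, M.~Griffin-Pickering, and A.~R. M\'esz\'aros.
\newblock Kinetic-type mean field games with non-separable local Hamiltonians.
\newblock {\em J. Lond. Math. Soc. (2)}, 111(6):e70202, 2025. arXiv:2403.12829.

\bibitem{AIN}
P.~Auscher, C.~Imbert, and L.~Niebel.
\newblock Weak solutions to Kolmogorov--Fokker--Planck equations: regularity, existence and uniqueness.
\newblock arXiv:2403.17464.

\bibitem{Cam}
F.~Camilli.
\newblock A quadratic mean field games model for the Langevin equation.
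\newblock arXiv:2007.10620.

\bibitem{CGM}
M.~Cirant, R.~Gianni, and P.~Mannucci.
\newblock Short-time existence for a general backward--forward parabolic system arising from mean-field games.
\newblock {\em Dyn. Games Appl.}, 10:100--119, 2020.

\bibitem{GM}
M.~Griffin-Pickering and A.~R. M\'esz\'aros.
\newblock A variational approach to first order kinetic mean field games with local couplings.
\newblock {\em Comm. Partial Differential Equations}, 47, 2022. arXiv:2112.03141.

\bibitem{Hor}
L.~H\"ormander.
\newblock Hypoelliptic second order differential equations.
\newblock {\em Acta Math.}, 119:147--171, 1967.

\bibitem{HMC}
M.~Huang, R.~P. Malham\'e, and P.~E. Caines.
\newblock Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle.
\newblock {\em Commun. Inf. Syst.}, 6:221--251, 2006.

\bibitem{LL}
J.-M. Lasry and P.-L. Lions.
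\newblock Mean field games.
\newblock {\em Jpn. J. Math.}, 2:229--260, 2007.

\bibitem{Mim}
N.~Mimikos-Stamatopoulos.
\newblock Weak and renormalized solutions to a hypoelliptic mean field games system.
\newblock arXiv:2105.05777.

\bibitem{Mos}
J.~Moser.
\newblock A rapidly convergent iteration method and non-linear partial differential equations, I.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 20:265--315, 1966.

\end{thebibliography}

\end{document}
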